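\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The CMV pencil and $-1$ Jacobi polynomials]
{A short route from the CMV pencil to the little and big $-1$ Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Derevyagin, Vinet and Zhedanov that the CMV pencil $L+\lambda M$ of the Jacobi polynomials on the unit circle generates the big $-1$ Jacobi polynomials, and the little ones when $\lambda=1$. The pencil acts on Laurent polynomials by $f(z)\mapsto(z+\lambda)f(1/z)$. Applying its powers to the constant function and taking real parts gives the weight on the real line for every real $\lambda\ne0$.
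\end{abstract}

\keywords{Orthogonal polynomials on the unit circle, CMV matrices, little and big $-1$ Jacobi polynomials. AMS classification: 33C45, 33C47, 42C05}

\maketitle

\section{Introduction}

This note simplifies the proof of a connection, found by Derevyagin, Vinet and Zhedanov \cite{DVZ}, between orthogonal polynomials on the unit circle (OPUC) and on the real line. When the reflection parameters are real, the CMV matrix is a product of two involutions $L$ and $M$. The pencil
\[
K=L+\lambda M
\]
is tridiagonal, so it generates a family of polynomials $Q_n(x;\lambda)$. Following \cite{DVZ}, we call the passage from the OPUC to this family the Schur-Delsarte-Genin (SDG) map.

The main result of \cite{DVZ} concerns the image of the Jacobi OPUC. It is orthogonal on two intervals and, after a scaling, consists of the big $-1$ Jacobi polynomials \cite{VZbig}. At $\lambda=1$ it consists of the little $-1$ Jacobi polynomials \cite{VZlittle}. We prove this in Theorem~\ref{main} for all admissible Jacobi parameters and all real $\lambda\neq0$.

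In \cite{DVZ} the measure of $Q_n(x;\lambda)$ is approached through a Christoffel transform, a rescaling and Chihara's quadratic map \cite{Chi} (see also \cite{DTVZ}). The identification is then made by comparing the explicit reflection parameters of the Jacobi OPUC with the explicit recurrence coefficients of \cite{VZbig}, where the weight had been derived separately.

The closest work to ours is that of Cantero, Marcell\'an, Moral and Vel\'azquez \cite{CMMV}, who determined the polynomials and the measure for an arbitrary real CMV matrix. Theorem~\ref{general} below is thus their result, and only the proof is offered as new. They restrict the pencil to a two-dimensional space depending on $z$, solve the eigenvalue problem there to get a closed formula for the polynomials, and find the measure from the Gram matrix of the components of the eigenvector.

Our proof has no eigenvalue problem, closed formula or Gram matrix, and it uses no spectral transformations or explicit recurrence coefficients. We apply $Q_n(K;\lambda)$ to the constant function $1$. By the Szeg\H{o} recurrence the result is a multiple of the $n$th CMV Laurent polynomial, so its mean is zero for $n\ge1$. Since $K^2$ is multiplication by $|z+\lambda|^2$, its real part is an average of the two values $Q_n(\pm|z+\lambda|;\lambda)$. These two facts give the weight.

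The ingredients have been used before. The action of $L$ and $M$ on Laurent polynomials belongs to the basic CMV theory \cite{CMV}, \cite{Watkins}, and is also the starting point of \cite{CMMV} and \cite{VZcmv}. The square of the pencil is computed in \cite{DVZ}. Splitting a polynomial into even and odd parts is the idea behind \cite{Chi}. Functions of the form $A(|\zeta|^2)+\zeta B(|\zeta|^2)$, which we meet with $\zeta=z+\lambda$, occur in the theory of antilinear operators of Huhtanen and Per\"am\"aki \cite{HP}. From the literature we assume only the Szeg\H{o} recurrence.

The sections are arranged in the following way.

Section 2 defines the SDG map and realizes the pencil on Laurent polynomials.

Section 3 finds the weight of $Q_n(x;\lambda)$ for a general symmetric weight on the circle.

Section 4 substitutes the Jacobi weight, which finishes the proof of the main theorem.

Section 5 is a complement. It verifies the Dunkl type eigenvalue equation directly, so that this property need not be quoted from \cite{VZbig} either.

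\section{Polynomials on the unit circle and the CMV pencil}

Let $\rho(\theta)=\rho(2\pi-\theta)$ be integrable and positive almost everywhere on $[0,2\pi]$. The monic OPUC $\Phi_n(z)$ are determined by
\begin{equation}\label{opuc}
\int_0^{2\pi}e^{-ik\theta}\,\Phi_n(e^{i\theta})\,\rho(\theta)\,d\theta=0,\qquad 0\le k<n.
\end{equation}
They have real coefficients. With $\Phi_n^*(z)=z^n\Phi_n(1/z)$, they satisfy the Szeg\H{o} recurrence and its dual \cite[Section 1.5]{Simon},
\begin{equation}\label{szego}
\Phi_{n+1}=z\Phi_n-a_n\Phi_n^*,\qquad \Phi_{n+1}^*=\Phi_n^*-a_nz\Phi_n,
\end{equation}
where $-1<a_n<1$. We put $a_{-1}=-1$.

Fix a real $\lambda\ne0$, and let $\varepsilon_n=1$ for even $n$ and $\varepsilon_n=\lambda$ for odd $n$. The SDG image of the $\Phi_n$ \cite[Section 7]{DVZ} is the sequence of monic polynomials $Q_n(x)=Q_n(x;\lambda)$ given by $Q_{-1}=0$, $Q_0=1$ and
\begin{equation}\label{rec}
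xQ_n=Q_{n+1}+b_nQ_n+u_nQ_{n-1},
\end{equation}
where
\[
b_n=\varepsilon_na_n-\varepsilon_{n-1}a_{n-1},\qquad u_n=\varepsilon_{n-1}^2(1-a_{n-1}^2).
\]
The value $\lambda=0$ is excluded because it makes $u_2$ vanish.

On real Laurent polynomials, consider the involutions $Lf(z)=zf(1/z)$ and $Mf(z)=f(1/z)$. Their pencil $K=L+\lambda M$ is
\begin{equation}\label{K}
Kf(z)=(z+\lambda)f(1/z).
\end{equation}
The CMV Laurent polynomials are
\[
\psi_{2k}(z)=z^{-k}\Phi_{2k}^*(z),\qquad \psi_{2k+1}(z)=z^{-k}\Phi_{2k+1}(z).
\]
On the circle $\psi_{2k}$ is the complex conjugate of $z^{-k}\Phi_{2k}$. Hence \eqref{opuc} gives
\begin{equation}\label{mean}
\int_0^{2\pi}\psi_n(e^{i\theta})\,\rho(\theta)\,d\theta=0,\qquad n\ge1.
\end{equation}

\begin{lemma}\label{cyclic}
For all $n\ge0$ we have $Q_n(K)1=\lambda^{\lfloor n/2\rfloor}\psi_n$.
\end{lemma}

\begin{proof}
Let $X_n=L$ for even $n$ and $X_n=M$ for odd $n$. Multiply the first relation in \eqref{szego} by $z^{-k}$ if $n=2k$, and the second by $z^{-k-1}$ if $n=2k+1$. In both cases the result is
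\begin{equation}\label{up}
(X_n-a_n)\psi_n=\psi_{n+1}.
\end{equation}
Replace $n$ by $n-1$ and apply $X_{n-1}+a_{n-1}$. Since $X_{n-1}^2=I$, we get
\begin{equation}\label{down}
(X_{n-1}+a_{n-1})\psi_n=(1-a_{n-1}^2)\psi_{n-1}.
\end{equation}
This also holds for $n=0$, with $\psi_{-1}=0$, because $M1=1$. As $K=\varepsilon_nX_n+\varepsilon_{n-1}X_{n-1}$, the two relations add up to
\[
K\psi_n=\varepsilon_n\psi_{n+1}+b_n\psi_n+\varepsilon_{n-1}(1-a_{n-1}^2)\psi_{n-1}.
\]
So the functions $\varepsilon_0\cdots\varepsilon_{n-1}\psi_n=\lambda^{\lfloor n/2\rfloor}\psi_n$ satisfy \eqref{rec} with $K$ in place of $x$, and they start from $\psi_0=1$.
\end{proof}

Relations \eqref{up} and \eqref{down} also show that, once the $\psi_n$ are normalized, $L$ and $M$ become the usual block-diagonal CMV factors.

\section{From the pencil to the weight on the real line}

Let $z=e^{i\theta}$ with $0<\theta<\pi$, and put $s=|z+\lambda|$, so that
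\begin{equation}\label{s}
s^2=1+\lambda^2+2\lambda\cos\theta .
\end{equation}
As $\theta$ runs over $(0,\pi)$, the points $x=\pm s$ cover once the set
\[
E_\lambda=\{x\in\mathbb R:\ \bigl|1-|\lambda|\bigr|<|x|<1+|\lambda|\}.
\]
It consists of two intervals, which have a common endpoint only when $\lambda=\pm1$. For $x\in E_\lambda$ we write $\theta(x)$ for the corresponding angle.

\begin{lemma}\label{average}
For every real polynomial $p$,
\begin{equation}\label{avg}
\Real\,\bigl(p(K)1\bigr)(z)=\sum_{x=\pm s}\frac{(x+\lambda)^2-1}{4\lambda x}\,p(x),
\end{equation}
and the two coefficients on the right are positive.
\end{lemma}

\begin{proof}
By \eqref{K}, $K1=z+\lambda$, and $K^2$ is multiplication by $(z+\lambda)(z^{-1}+\lambda)=s^2$. Writing $p(x)=A(x^2)+xB(x^2)$, we therefore have
\begin{equation}\label{AB}
p(K)1=A(s^2)+(z+\lambda)B(s^2).
\end{equation}
By \eqref{s}, for $x=\pm s$,
\[
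\frac{(x+\lambda)^2-1}{4\lambda x}=\frac12\Bigl(1+\frac{\lambda+\cos\theta}{x}\Bigr).
\]
This is positive because $|\lambda+\cos\theta|<s$. It also shows that the sum in \eqref{avg} is $A(s^2)+(\lambda+\cos\theta)B(s^2)$, the real part of \eqref{AB}.
\end{proof}

\begin{theorem}\label{general}
The polynomials $Q_n(x;\lambda)$ are orthogonal on $E_\lambda$ with respect to the weight
\begin{equation}\label{W}
W(x)=\bigl|(x+\lambda)^2-1\bigr|\,\frac{\rho(\theta(x))}{\sin\theta(x)}.
\end{equation}
\end{theorem}

\begin{proof}
Multiply \eqref{avg} by $\rho(\theta)$ and integrate over $(0,\pi)$. On the left use the symmetry of $\rho$. On the right use the positivity of the coefficients and the relation $|x\,dx|=|\lambda|\sin\theta\,d\theta$, which follows from \eqref{s}. This gives
\[
\frac12\int_0^{2\pi}\bigl(p(K)1\bigr)(e^{i\theta})\,\rho(\theta)\,d\theta
=\frac1{4\lambda^2}\int_{E_\lambda}p(x)W(x)\,dx .
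\]
The case $p=1$ shows that $W$ is integrable. Taking $p=Q_n$ and using Lemma~\ref{cyclic} and \eqref{mean}, we find that $\int Q_nW\,dx=0$ for $n\ge1$. If $m<n$, then by \eqref{rec} the polynomial $x^mQ_n$ is a linear combination of $Q_{n-m},\dots,Q_{n+m}$, and all these indices are positive. Hence $\int x^mQ_nW\,dx=0$.
\end{proof}

\section{From the Jacobi OPUC to the little and big $-1$ Jacobi polynomials}

Let $\alpha,\beta>-1$, and set $\xi=(\alpha-1)/2$, $\eta=(\beta-1)/2$. The Jacobi OPUC correspond to
\begin{equation}\label{jac}
\rho(\theta)=(1-\cos\theta)^{\xi+1/2}(1+\cos\theta)^{\eta+1/2}.
\end{equation}
For real $c\neq\pm1$, let $\Gamma_c$ be the set of real $y$ with $|y|$ strictly between $|c|$ and $1$. The big $-1$ Jacobi polynomials $P_n^{(\alpha,\beta)}(y;c)$ are the monic polynomials orthogonal on $\Gamma_c$ with respect to
\begin{equation}\label{w}
w(y)=|(y+1)(y-c)|\;|1-y^2|^{\xi}\,|y^2-c^2|^{\eta}.
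\end{equation}
For $0<c<1$ the first factor equals $\sign(y)(y+1)(y-c)$, and \eqref{w} is the weight given in \cite[Section 4]{VZbig}. The case $c>1$ also appears there. We use the same formula for $c<0$, and Section 5 shows that it agrees with the description by the eigenvalue equation for every $c\ne\pm1$.

At $c=0$ the weight becomes $(1+y)|y|^\beta(1-y^2)^{(\alpha-1)/2}$ on $[-1,1]$. Thus the $P_n^{(\alpha,\beta)}(y;0)$ are the little $-1$ Jacobi polynomials \cite{VZlittle}, with the parameters labelled as in the big family.

\begin{theorem}\label{main}
Let $Q_n(x;\lambda)$ be the SDG image of the Jacobi OPUC, with $\lambda\ne0$ real. These polynomials are orthogonal on $E_\lambda$ with respect to
\begin{equation}\label{Wjac}
\bigl|(x+\lambda)^2-1\bigr|\;\bigl|(1+\lambda)^2-x^2\bigr|^{\xi}\,\bigl|x^2-(1-\lambda)^2\bigr|^{\eta}.
\end{equation}
For $\lambda\ne-1$ they are the rescaled big $-1$ Jacobi polynomials
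\begin{equation}\label{id}
Q_n(x;\lambda)=(1+\lambda)^n\,P_n^{(\alpha,\beta)}\Bigl(\frac{x}{1+\lambda};c\Bigr),
\qquad c=\frac{1-\lambda}{1+\lambda}.
\end{equation}
For $\lambda=\pm1$ they are the rescaled little $-1$ Jacobi polynomials
\[
Q_n(x;1)=2^nP_n^{(\alpha,\beta)}(x/2;0),\qquad
Q_n(x;-1)=(-2)^nP_n^{(\beta,\alpha)}(-x/2;0).
\]
\end{theorem}

\begin{proof}
For the weight \eqref{jac} we have $\rho(\theta)/\sin\theta=(1-\cos\theta)^\xi(1+\cos\theta)^\eta$ on $(0,\pi)$. By \eqref{s},
\[
2\lambda(1-\cos\theta)=(1+\lambda)^2-x^2,\qquad 2\lambda(1+\cos\theta)=x^2-(1-\lambda)^2 .
\]
So \eqref{W} is a constant multiple of \eqref{Wjac}.

If $\lambda\neq-1$, the substitution $x=(1+\lambda)y$ takes $E_\lambda$ to $\Gamma_c$. Since
\[
(x+\lambda)^2-1=(1+\lambda)^2(y+1)(y-c),
\]
it takes \eqref{Wjac} to a constant multiple of \eqref{w}. Monic orthogonal polynomials are unique, so \eqref{id} follows. The value $\lambda=1$ gives $c=0$.

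If $\lambda=-1$, the substitution $x=-2y$ takes \eqref{Wjac} to a constant multiple of $(1+y)|y|^\alpha(1-y^2)^{(\beta-1)/2}$, which gives the last formula.
\end{proof}

Every $c\ne\pm1$ arises in \eqref{id}. The standard range $0<c<1$ corresponds to $0<\lambda<1$.

\begin{remark}
Section 11 of the arXiv version of \cite{DVZ} has $\lambda=(1+c)/(1-c)$. To match the weight \eqref{w}, the sign of $c$ in that relation has to be reversed. This can be checked at $\alpha=\beta=0$, where all $a_n$ with $n\ge0$ vanish. The ratio $u_2/u_1$ is invariant under affine changes of variable. It equals $\lambda^2$ for \eqref{rec}, and $(1-c)^2/(1+c)^2$ for the recurrence in \cite[Section 2]{VZbig}.
\end{remark}

\section{The Dunkl type eigenvalue equation}

In \cite{VZbig} the big $-1$ Jacobi polynomials first appear as the monic eigenfunctions of
\[
D=g_0(y)(R-I)+g_1(y)\,\partial_yR,\qquad Rf(y)=f(-y),
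\]
where
\[
g_0(y)=\frac{(\alpha+\beta+1)y^2+(c\alpha-\beta)y+c}{y^2},\qquad g_1(y)=\frac{2(y-1)(y+c)}{y}.
\]
We confirm that the polynomials $P_n=P_n^{(\alpha,\beta)}(y;c)$ in \eqref{id} have this property. The method is the symmetrization of $D$ used in \cite{VZbochner}.

Direct substitution shows that $Dy^n$ is $\mu_ny^n$ plus a polynomial of lower degree, where
\[
\mu_n=\begin{cases}2n,& n\text{ even},\\ -2(\alpha+\beta+n+1),& n\text{ odd}.\end{cases}
\]
The $\mu_n$ are distinct, so $D$ has exactly one monic eigenpolynomial of each degree.

\begin{lemma}
For every real $c\neq\pm1$ we have $DP_n=\mu_nP_n$.
\end{lemma}

\begin{proof}
Suppose first that $c\ne0$. The function $\sign(y)(y+1)(y-c)$ has constant sign on $\Gamma_c$. Hence $h=g_1w$ is a constant multiple of
\[
|y|^{-1}|1-y^2|^{(\alpha+1)/2}|y^2-c^2|^{(\beta+1)/2}.
\]
It is even, it vanishes at the four endpoints of $\Gamma_c$, and $h'$ is integrable. The partial fraction expansion
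\[
k:=\frac{g_0}{g_1}=-\frac1{2y}+\frac{\alpha+1}{2(y-1)}+\frac{\beta+1}{2(y+c)}
\]
shows that $k-Rk=h'/h$. For polynomials $f$ and $g$, replacing $y$ by $-y$ in the terms that contain $Rg$ gives
\begin{align*}
\int_{\Gamma_c}(g\,Df-f\,Dg)\,w\,dy
&=\int_{\Gamma_c}h\,\bigl[(k-Rk)\,g\,Rf+g\,(Rf)'+g'\,Rf\bigr]\,dy\\
&=\int_{\Gamma_c}(h\,g\,Rf)'\,dy=0 .
\end{align*}
So $D$ is symmetric. Since it does not raise degrees, $DP_n-\mu_nP_n$ is orthogonal to all polynomials of degree less than $n$. Its own degree is less than $n$, so it is zero.

By \eqref{rec} and \eqref{id}, the coefficients of $P_n$ are continuous in $c$. The case $c=0$ therefore follows by letting $c\to0$.
\end{proof}

The SDG image of the Jacobi OPUC is thus identified with the $-1$ Jacobi polynomials both by its weight and by its eigenvalue equation.

\end{document}
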